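# Equality of Discounted-Sum Distributions and of Solvable Self-Affine Measures Is Decidable

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite Markov chain with rewards and discount factors induces a probability distribution on discounted sums. In fractal geometry, the same distributions are called graph-directed self-similar or self-affine measures. *Distributional equivalence* asks whether two chains induce the same distribution.

Two challenges stand in the way of an algorithm. Chains with the same distribution need not have matching paths, so automata equivalence does not apply. Their moments can be compared one at a time, but this gives no rule for when to stop.

This paper supplies such a rule. We prove that distributional equivalence is decidable for any number of objectives, with algebraic discount factors that may depend on both the transition and the objective. More generally, it is decidable whenever the discount matrices generate a virtually solvable group. No separation condition is needed. For one objective and rational data, exponential time suffices. As an application, multiplicity equivalence of linear context-free grammars is decidable.

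## 1 Introduction

### 1.1 Distributional equivalence

Suppose each transition of a Markov chain carries a reward $r$ and a discount factor $\lambda$. A random path then has the value
$$r_0+\lambda_0r_1+\lambda_0\lambda_1r_2+\cdots.$$
Classical analysis computes its expectation. Risk-sensitive analysis and distributional reinforcement learning work with its entire distribution [3]. Two systems are interchangeable under every such analysis exactly when their distributions agree.

With vector rewards and matrix discounts, these distributions are the invariant measures of graph-directed affine iterated function systems. The one-state case gives Hutchinson's measures [13], which include the Bernoulli convolutions. The question then becomes whether two finite descriptions define the same fractal measure.

Earlier work answers related questions. Individual moments satisfy linear equations [2, 20]. Bertrand et al. compute the mass of a given point and decide whether the distribution has atoms [4]. For probabilistic programs, equivalence is decidable for certain discrete loops against loop-free specifications [7], and there are methods for refuting it [6]. For the underlying *sets*, the results are negative [9]. In particular, Jolivet and Kari prove it undecidable whether a graph-directed system with diagonal rational matrices has the unit square as its attractor [14].

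To our knowledge, no procedure was known for equality of the measures, even on the line.

### 1.2 Challenges in distributional equivalence

**Challenge 1. Paths do not match.** Equality of distributions on *words* is decidable for finite automata [22]. Harju and Karhumäki extended multiplicity equivalence to several tapes by means of division rings [11, 23]. A discounted sum, however, does not determine its reward sequence. Distinct paths may have equal values, and the two chains may discount at unrelated rates. Fair binary digits and fair ternary digits, for example, both give the uniform distribution.

**Challenge 2. Moments give no stopping rule.** If two distributions differ, some moment reveals it. For chains of a fixed shape, Hilbert's basis theorem even shows that finitely many moments suffice. It does not say how many.

### 1.3 Contributions

1. **Decidability.** Distributional equivalence is decidable when the discount matrices generate a virtually solvable group (Theorem 6.1). This covers multi-objective discounted sums, self-similar measures on the line and in the plane, and triangular self-affine measures in every dimension. It therefore includes the systems for which equality of attractors is undecidable.
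2. **Complexity.** For one objective and rational data, exponentially many moments suffice, and the problem is in EXPTIME (Theorem 6.2).
3. **An application.** Multiplicity equivalence of linear context-free grammars reduces to the triangular case, and is therefore decidable (Corollary 7.1).

Our procedure bounds the order to which a nonzero power series can vanish. This strategy goes back to zero tests for solutions of differential equations [8, 24]. We obtain the bound from the Artin–Rees property of a nilpotent normal subgroup. A similar use of that property to control exponents appears in the theory of Jacquet modules [5].

### 1.4 Outline

Section 2 fixes notation and states the results we cite. Section 3 brings a chain into triangular form. Section 4 defines certificates and proves them sound, and Section 5 proves that they always exist. Section 6 gives the algorithm, and Section 7 treats grammars.

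## 2 Background

### 2.1 Affine Markov chains

An *affine Markov chain* of dimension $d$ has a finite set $S$ of states and finitely many transitions. A transition $e:s\to s'$ carries a probability $p_e>0$ and a map
$$g_e(z)=M_ez+r_e$$
of $\mathbb R^d$. The *discount matrix* $M_e$ is invertible and has Euclidean operator norm less than 1. The probabilities leaving each state sum to 1. All data are real algebraic numbers.

The *value* of an infinite path $e_0e_1\dots$ is $\sum_k M_{e_0}\cdots M_{e_{k-1}}r_{e_k}$. Let $\mu_s$ be the distribution of the value of a random path from $s$. It has compact support, and
$$\mu_s=\sum_{e:s\to s'}p_e\,(g_e)_*\mu_{s'} .$$

**Definition 2.1 (Distributional equivalence).** Given an affine Markov chain and states $s_1,s_2$, the *distributional equivalence problem* asks whether $\mu_{s_1}=\mu_{s_2}$.

Two chains are compared by taking their disjoint union. A chain is *solvable* if the group generated by all its discount matrices has a solvable subgroup of finite index. This holds if the matrices are all diagonal, or all upper triangular, or all similarities of the plane. Diagonal matrices describe $d$ objectives, each with its own discount factors.

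### 2.2 Generating functions

Let $F_s(t)=\int e^{\langle z,t\rangle}d\mu_s(z)$, viewed as a power series in $t=(t_1,\dots,t_d)$. Its coefficients are the moments of $\mu_s$ divided by factorials. Since $\mu_s$ has compact support, $F_s$ determines $\mu_s$.

An invertible affine map $g(z)=Mz+r$ of $\mathbb C^d$ acts on power series by
$$(gf)(t)=e^{\langle r,t\rangle}f(M^{\mathsf T}t),\qquad \langle r,t\rangle=\sum_j r_jt_j .$$
This is a left action, and
$$F_s=\sum_{e:s\to s'}p_e\,g_eF_{s'},\qquad F_s(0)=1. \tag{1}$$

### 2.3 Results from algebra

Write $\Bbbk$ for the field of algebraic numbers. The *augmentation ideal* of a group algebra is the ideal spanned by the elements $g-1$.

A *filtration* of a ring $B$ is a decreasing family of two-sided ideals $B_m$, $m\in\mathbb Z$, with $B_m=B$ for $m\le0$ and $B_lB_m\subseteq B_{l+m}$. Its *graded ring* is $\bigoplus B_m/B_{m+1}$, and its *Rees ring* is $\bigoplus_{m\in\mathbb Z}B_m$. "Noetherian" means left Noetherian.

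We use the following standard results.

- **(F1)** A virtually solvable subgroup of $\mathrm{GL}_d(\Bbbk)$ has a subgroup of finite index that fixes a complete flag (Lie–Kolchin–Mal'cev) [15, Ch. 3].
- **(F2)** Let $N$ be a uniquely divisible nilpotent group, and let $N_0$ be a subgroup containing a positive power of each element of $N$. Every homomorphism from $N_0$ to a uniquely divisible nilpotent group extends to $N$ [12, Ch. I].
- **(F3)** If $N_0$ is finitely generated and nilpotent, then $\Bbbk[N_0]$ is Noetherian and its augmentation ideal has the Artin–Rees property [17, §§1.5, 4.2]. Hence completion at that ideal is exact on finitely generated modules, and the completed algebra is flat over $\Bbbk[N_0]$.
- **(F4)** For a group $N$ with lower central series $(N_i)$, the graded ring of $\Bbbk[N]$ for the powers of the augmentation ideal is the enveloping algebra of $\bigoplus_i (N_i/N_{i+1})\otimes\Bbbk$ [18]. The enveloping algebra of a finite-dimensional Lie algebra is Noetherian [17, §1.7].
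- **(F5)** A complete filtered ring whose graded ring is Noetherian has a Noetherian Rees ring [16, Ch. II].
- **(F6)** A skew group ring of a finitely generated abelian group over a Noetherian ring is Noetherian [17, §1.5].

## 3 Triangular systems

This section reduces distributional equivalence to a zero test for one power series.

A *triangular system* is a system of the form (1) in which the maps $g_e$ have entries in $\Bbbk$, and each $M_e$ is upper triangular with diagonal entries of modulus strictly between 0 and 1.

**Lemma 3.1.** *Distributional equivalence for solvable chains reduces to deciding whether $F_{s_1}=F_{s_2}$ in a triangular system.*

*Proof.* By (F1), some finite nonempty set $\Phi$ of complete flags of $\Bbbk^d$ is permuted by every $M_e$. We find one by enumeration. For $\varphi\in\Phi$, choose $C_\varphi\in\mathrm{GL}_d(\Bbbk)$ that maps the standard flag to $\varphi$.

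Replace the transitions by paths of a fixed length, multiplying probabilities and composing maps. This preserves every $\mu_s$. For a large enough length, all matrices $C_\varphi^{-1}M_eC_{\varphi'}$ have norm less than 1.

Put $F_{s,\varphi}=C_\varphi^{-1}F_s$. Writing $\varphi'=M_e^{-1}\varphi$, equation (1) gives
$$F_{s,\varphi}=\sum_{e:s\to s'}p_e\,(C_\varphi^{-1}g_eC_{\varphi'})\,F_{s',\varphi'}.$$
Each new linear part fixes the standard flag, so it is upper triangular. It is invertible and has norm less than 1, so its diagonal entries are as required. Finally, for any $\varphi$, we have $F_{s_1}=F_{s_2}$ iff $F_{s_1,\varphi}=F_{s_2,\varphi}$. ∎

### Terminology and notation

Fix a triangular system with $n$ states. Let $K$ be a number field containing the entries of all $g_e$.

- $N$ is the group of all affine maps of $K^d$ whose linear part is upper unitriangular. It is isomorphic to the unitriangular group $\mathrm{UT}_{d+1}(K)$.
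- $\Gamma$ is the finitely generated abelian group generated by the diagonal parts $\gamma_e$ of the $M_e$. It normalizes $N$, and $g_e\in N\gamma_e$.
- $\Lambda=\Bbbk[N]$, with augmentation ideal $I$.
- $R=\Bbbk[N\rtimes\Gamma]$, filtered by $R_m=\bigoplus_{\gamma\in\Gamma}I^m\gamma$ for $m\ge0$.

The ring $R$ acts on power series. Equation (1) reads $AF=0$, where $F$ is the column of the $F_s$ and $A$ is the matrix over $R$ with entries
$$A_{ss'}=\delta_{ss'}-\sum_{e:s\to s'}p_eg_e .$$
Let $\bar A$ be the matrix over $\Bbbk[\Gamma]$ obtained by replacing each $g_e$ with $\gamma_e$. The entries of $A-\bar A$ lie in $R_1$.

Elements of $R^n$ are rows. Let $x$ be the difference of the unit rows for $s_1$ and $s_2$. The series to be tested is
$$h=xF=F_{s_1}-F_{s_2}.$$

Give $t_j$ the *weight* $d+1-j$. The *order* $\operatorname{ord}f$ of a series is the least weight of a monomial occurring in it, with $\operatorname{ord}0=\infty$.

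**Lemma 3.2.** *If $a\in R_m$, then $\operatorname{ord}(af)\ge\operatorname{ord}f+m$. The coefficients of $F$ are algebraic and computable.*

*Proof.* A diagonal map $\gamma$ multiplies $t^\alpha$ by $\gamma^\alpha=\prod_j\gamma_{jj}^{\alpha_j}$. A map in $N$ sends $t^\alpha$ to
$$e^{\langle r,t\rangle}\prod_j\Big(t_j+\sum_{i<j}M_{ij}t_i\Big)^{\alpha_j},$$
which is $t^\alpha$ plus terms of higher weight. So no element of $R$ lowers the order, and elements of $I$ raise it. This proves the first claim.

Now take the coefficient of $t^\alpha$, $\alpha\ne0$, in $AF=0$. It expresses $(\mathrm{Id}-P_\alpha)F_\alpha$ through coefficients of lower weight, where $(P_\alpha)_{ss'}=\sum_{e:s\to s'}p_e\gamma_e^\alpha$. The absolute row sums of $P_\alpha$ are less than 1, so $\mathrm{Id}-P_\alpha$ is invertible. ∎

## 4 Certificates

This section introduces a finite object that bounds the number of coefficients of $h$ to be checked.

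### Key ideas

Suppose $h$ satisfies an equation $Th=ah$, where $a$ raises the order and $T$ preserves every sufficiently large order. Then $h$ is either zero or of small order. A certificate is a finite system of such equations for several series derived from $h$, together with their derivation from $AF=0$.

**Definition 4.1 (Tame element).** An element of $\Bbbk[\Gamma]$ is *tame* if it has the form $T=1+\sum_\gamma c_\gamma\gamma$, where each $\gamma$ in the sum has all diagonal entries of modulus less than 1. A *horizon* for $T$ is an integer $H$ such that $Tt^\alpha\neq0$ for all monomials of weight at least $H$.

Products of tame elements are tame. So is $\Delta=\det\bar A$, as expansion of the determinant shows.

Horizons are computable. Let $\rho<1$ bound the moduli of the diagonal entries in the sum. Since $Tt^\alpha=(1+\sum c_\gamma\gamma^\alpha)t^\alpha$, any $H$ with $\rho^{H/d}\sum|c_\gamma|<1$ is a horizon. As $T$ acts diagonally on monomials,
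$$\operatorname{ord}f\ge H\ \Longrightarrow\ \operatorname{ord}(Tf)=\operatorname{ord}f. \tag{2}$$

**Definition 4.2 (Certificate).** A *certificate* consists of the following data, for $0\le i,j\le k$:

- integers $m_i$ and elements $b_i\in R$, with $b_0=1$;
- tame elements $T_i$;
- elements $a_{ij}\in R_{m_i-m_j+1}$ and rows $c_i\in R^n$.

They must satisfy, for every $i$, the identity
$$\Big(T_ib_i-\sum_ja_{ij}b_j\Big)x=c_iA\qquad\text{in }R^n. \tag{3}$$

### Illustrative example

Let $P_q$ be the average in $R$ of the maps $z\mapsto(z+j)/q$, for $0\le j<q$. Let $\sigma_q$ be the map $z\mapsto z/q$. Comparing binary with ternary digits gives $A=\operatorname{diag}(1-P_2,1-P_3)$ and $x=(1,-1)$.

Since $P_2P_3=P_6=P_3P_2$, the element $L=(1-P_2)(1-P_3)$ satisfies $Lx=(1-P_3,\;P_2-1)A$. Take $k=0$, $T_0=(1-\sigma_2)(1-\sigma_3)$ and $a_{00}=T_0-L\in R_1$. This is a certificate with horizon 1. By the next theorem, the two distributions are equal because their total masses are.

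**Theorem 4.3 (Soundness).** *Let $H$ be a common horizon for the elements $T_i$ of a certificate. If $\operatorname{ord}h\ge H$, then $h=0$.*

*Proof.* Put $h_i=b_ih$. By Lemma 3.2, $\operatorname{ord}h_i\ge H$. Applying (3) to $F$ gives
$$T_ih_i=\sum_ja_{ij}h_j .$$
Suppose $h=h_0$ is nonzero. Choose $i$ that minimizes $\operatorname{ord}h_i-m_i$, so that $h_i\neq0$. By (2), the left side has order exactly $\operatorname{ord}h_i$. Each term on the right has order at least
$$\operatorname{ord}h_j+m_i-m_j+1\ \ge\ \operatorname{ord}h_i+1.$$
This is a contradiction. ∎

## 5 Existence of certificates

This section proves that every triangular system has a certificate, whether or not $h=0$.

### Key ideas

The elements $b_i$ will come from finitely many generators of a filtered module. The ring $R$ is not Noetherian, so finite generation is not available there. We therefore complete $R$ along $I$ and find the generators in the completion. Flatness then lets us truncate the result to a certificate over $R$.

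### 5.1 The completed ring

Let $\hat\Lambda=\varprojlim\Lambda/I^m$, filtered by the kernels $\hat\Lambda_m$ of the projections to $\Lambda/I^m$. Conjugation by $\Gamma$ preserves this filtration. Define the skew group ring and its filtration by
$$\hat R=\bigoplus_{\gamma\in\Gamma}\hat\Lambda\gamma,\qquad \hat R_m=\bigoplus_{\gamma\in\Gamma}\hat\Lambda_m\gamma.$$
The natural map $R\to\hat R$ induces isomorphisms
$$R/R_m\cong\hat R/\hat R_m. \tag{4}$$

**Lemma 5.1.** *The Rees ring of $\hat R$ is Noetherian.*

*Proof.* The group $\mathrm{UT}_{d+1}(K)$ is nilpotent, and its lower central factors are finite-dimensional $\mathbb Q$-vector spaces. By (F4), the graded ring of $\Lambda$ is Noetherian. It is also the graded ring of $\hat\Lambda$. By (F5), the Rees ring of $\hat\Lambda$ is Noetherian. The Rees ring of $\hat R$ is the skew group ring of $\Gamma$ over it, so (F6) applies. ∎

**Lemma 5.2.** *$\hat R$ is a flat right $R$-module.*

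*Proof.* Let $\mathcal O$ be the ring of integers of $K$. Let $N_0$ be any finitely generated subgroup of $N$ that contains the finitely generated group $\mathrm{UT}_{d+1}(\mathcal O)$. For a unitriangular matrix $g$, we have $g^q=\sum_{i\le d}\binom qi(g-1)^i$. This lies in $N_0$ when $q$ is sufficiently divisible.

Let $\Lambda_0=\Bbbk[N_0]$, with augmentation ideal $I_0$. We claim that the natural map
$$\iota:\Lambda_0/I_0^m\to\Lambda/I^m$$
is bijective for every $m\geq1$.

It is surjective, because $g^q\in N_0$ gives
$$g\equiv\sum_{i<m}\binom{1/q}{i}(g^q-1)^i\pmod{I^m}.$$

For injectivity, note that $U=1+I_0/I_0^m$ is a uniquely divisible nilpotent group. By (F2), the natural map $N_0\to U$ extends to $N$. Its linear extension $\Lambda\to\Lambda_0/I_0^m$ sends $I$ into $I_0/I_0^m$. It therefore vanishes on $I^m$ and yields a left inverse of $\iota$.

Thus $\hat\Lambda$ is also the completion of $\Lambda_0$, and by (F3) it is flat over $\Lambda_0$. Any finitely many elements of $\Lambda$ lie in one such $\Lambda_0$. By the equational criterion for flatness, $\hat\Lambda$ is flat over $\Lambda$. Finally, $\hat R\cong\hat\Lambda\otimes_\Lambda R$ as right $R$-modules, so $\hat R$ is flat over $R$. ∎

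### 5.2 Construction of the certificate

Let $\hat X=\hat R^n/\hat R^nA$. Let $\hat X_m$ be the image of $(\hat R_m)^n$ in $\hat X$.

**Lemma 5.3.** *For every $m$ there is a tame element $T$ with $T\hat X_m\subseteq\hat X_{m+1}$.*

*Proof.* For $m<0$, take $T=1$. Let $m\ge0$.

We have $I/I^2\cong (N/[N,N])\otimes\Bbbk\cong K^d\otimes_{\mathbb Q}\Bbbk$. Conjugation by $\Gamma$ multiplies each coordinate of $K^d$ by an element of $K$. Since $K\otimes_{\mathbb Q}\Bbbk$ is a product of copies of $\Bbbk$, this action is diagonalizable.

Taking products, we see that $I^m/I^{m+1}$ is spanned by the classes of finitely many elements $u_1,\dots,u_q\in I^m$ with
$$\gamma u_l\gamma^{-1}\equiv\psi_l(\gamma)u_l\pmod{I^{m+1}},$$
where each $\psi_l:\Gamma\to\Bbbk^\times$ is a character.

For $f=\sum f_\gamma\gamma$ and a character $\psi$, let $f^\psi=\sum f_\gamma\psi(\gamma)\gamma$. The map $f\mapsto f^\psi$ is an automorphism of $\Bbbk[\Gamma]$ that preserves tameness. Moreover $fu_l\equiv u_lf^{\psi_l}$ modulo $R_{m+1}$. Put
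$$T=\prod_{l=1}^q\Delta^{1/\psi_l}.$$
Then $T$ is tame, and $T^{\psi_l}=S_l\Delta$ for some $S_l\in\Bbbk[\Gamma]$.

Modulo $(\hat R_{m+1})^n$, every row in $(\hat R_m)^n$ is a sum of rows $u_lv$ with $v\in\Bbbk[\Gamma]^n$. Modulo the same submodule,
$$Tu_lv\equiv u_lS_l\Delta v=u_lS_lv\operatorname{adj}(\bar A)\bar A\equiv u_lS_lv\operatorname{adj}(\bar A)A.$$
The last step holds because $A-\bar A$ has entries in $R_1$. The final row is zero in $\hat X$. ∎

**Theorem 5.4 (Completeness).** *Every triangular system has a certificate.*

*Proof.* We proceed in three steps.

*Step 1. Generators.* Let $\bar x$ be the image of $x$ in $\hat X$, and put $Y_m=\hat R\bar x\cap\hat X_m$. Over the Rees ring of $\hat R$, the module $\bigoplus_m\hat X_m$ is generated by the $n$ unit rows in degree 0. By Lemma 5.1, its graded submodule $\bigoplus_mY_m$ has finitely many homogeneous generators
$$y_i=\hat b_i\bar x\in Y_{m_i},\qquad 0\le i\le k.$$
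We include $y_0=\bar x$ among them, with $\hat b_0=1$ and $m_0=0$. Thus $Y_m=\sum_j\hat R_{m-m_j}y_j$ for every $m$.

By Lemma 5.3, there are tame elements $T_i$ with $T_iy_i\in Y_{m_i+1}$. Hence there are $\hat a_{ij}\in\hat R_{m_i-m_j+1}$ such that
$$\hat L_i=T_i\hat b_i-\sum_j\hat a_{ij}\hat b_j$$
annihilates $\bar x$.

*Step 2. Descent.* Let $J=\{L\in R: Lx\in R^nA\}$. This is a left ideal, and $L\mapsto Lx$ embeds $R/J$ in $R^n/R^nA$. By Lemma 5.2, the induced map $\hat R/\hat RJ\to\hat X$ is injective. So the annihilator of $\bar x$ is $\hat RJ$, and $\hat L_i\in\hat RJ$.

*Step 3. Truncation.* Let $\ell=1+\max_{i,j}(m_i-m_j)$. By (4), choose $b_i,a_{ij}\in R$ congruent to $\hat b_i,\hat a_{ij}$ modulo $\hat R_\ell$, with $b_0=1$. Then $a_{ij}\in R_{m_i-m_j+1}$.

Write $\hat L_i$ as a finite $\hat R$-linear combination of elements of $J$, and approximate its coefficients in the same way. This gives $L_i\in J$ congruent to $\hat L_i$ modulo $\hat R_\ell$. By (4), the error
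$$\varepsilon_i=T_ib_i-\sum_ja_{ij}b_j-L_i$$
lies in $R_\ell\subseteq R_{m_i-m_0+1}$.

Replace $a_{i0}$ by $a_{i0}+\varepsilon_i$. Since $b_0=1$, we now have exactly $T_ib_i-\sum_ja_{ij}b_j=L_i\in J$. By the definition of $J$, identity (3) holds for some $c_i\in R^n$. ∎

## 6 The decision procedure

### 6.1 Algorithm details

**Algorithm 1.** *Input:* a solvable chain and states $s_1,s_2$. *Output:* whether $\mu_{s_1}=\mu_{s_2}$.

1. Construct the triangular system of Lemma 3.1.
2. Enumerate the data of Definition 4.2 until the identities (3) hold.
3. Compute a common horizon $H$ for the $T_i$.
4. Return True iff all coefficients of $h$ of weight less than $H$ vanish.

**Theorem 6.1.** *Distributional equivalence is decidable for solvable affine Markov chains.*

*Proof.* An element of $R$ is a finite formal sum of algebraic affine maps with algebraic coefficients. Arithmetic and equality in $R$ are therefore computable, and (3) can be checked.

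Tame elements can be enumerated. So can $R_m$ for $m\ge1$, as the set of finite sums of products $(g_1-1)\cdots(g_m-1)a$ with $g_l\in N$ and $a\in R$. Line 2 is thus effective, and it terminates by Theorem 5.4.

Line 4 is effective by Lemma 3.2. If it finds a nonzero coefficient, then $h\neq0$. Otherwise $h=0$ by Theorem 4.3. Lemma 3.1 transfers the answer to the original chain. ∎

### 6.2 Complexity for one objective

The proof above gives no running time. On the line, an explicit bound follows from the counting argument that Tamari used for the Ore condition [21]. Below, $L$ is the size of the input in binary, and *exponential* means at most $2^{\mathrm{poly}(L)}$.

**Theorem 6.2 (Complexity).** *Let $d=1$ and let all data be rational. If $\mu_{s_1}\ne\mu_{s_2}$, then they differ in a moment of at most exponential order. Distributional equivalence for such chains is in EXPTIME.*

*Proof.* Add for each state a copy whose value is negated. This lets us assume that every discount factor $\lambda_e$ is positive.

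Let $\pi_1,\dots,\pi_k$ be the primes occurring in the $\lambda_e$. Then $k\le L$, and their exponents in each $\lambda_e$ have modulus at most $L$. Put $D=4nkL$ and
$$B=\Big\{\prod_i\pi_i^{v_i}:0\le v_i<D\Big\},\qquad B'=\Big\{\prod_i\pi_i^{v_i}:-L\le v_i<D+L\Big\}.$$
All these numbers have polynomial bit length. Let $Q$ be the least common denominator of the rewards.

*An equation for $h$.* Consider the vector space over $\mathbb Q(y)$ with basis $[s,\gamma]$, for $s\in S$ and $\gamma\in B'$. For $\gamma\in B$ define
$$x_\gamma=[s_1,\gamma]-[s_2,\gamma],\qquad w_{s,\gamma}=[s,\gamma]-\sum_{e:s\to s'}p_e\,y^{Q\gamma r_e}[s',\gamma\lambda_e].$$
These are $(n+1)D^k$ vectors in a space of dimension $n(D+2L)^k$. Since $(1+2L/D)^k\le e^{1/(2n)}<1+1/n$, they are dependent.

The $w_{s,\gamma}$ alone are independent. To see this, consider the largest $\gamma$ in a supposed relation and use $\lambda_e<1$. So in any nontrivial dependence, the coefficients $q_\gamma$ of the $x_\gamma$ are not all zero.

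After clearing denominators, Cramer's rule lets us take the $q_\gamma$ to be, up to sign, minors of a matrix of exponential size. Its entries are integer polynomials of exponential degree with exponentially bounded coefficients. So the $q_\gamma\in\mathbb Z[y]$ have exponential degree and coefficients of exponential bit length.

Substitute $e^{t/Q}$ for $y$ and $F_s(\gamma t)$ for $[s,\gamma]$. By (1), each $w_{s,\gamma}$ becomes zero. Therefore
$$\sum_{\gamma\in B}q_\gamma(e^{t/Q})\,h(\gamma t)=0. \tag{5}$$

*The order of $h$.* Let $\kappa$ be the least multiplicity of $y=1$ as a root of a nonzero $q_\gamma$. Let $\beta_\gamma$ be the coefficient of $(y-1)^\kappa$ in the expansion of $q_\gamma$ at 1. The $\beta_\gamma$ are integers of exponential bit length, not all zero.

Suppose $h\neq0$ has order $\omega$. The coefficient of $t^{\kappa+\omega}$ in (5) gives
$$\sum_\gamma\beta_\gamma\gamma^\omega=0.$$
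Let $\gamma_*$ be the largest $\gamma$ with $\beta_\gamma\ne0$. The elements of $B$ are positive integers, so dividing by $\gamma_*^\omega$ gives
$$1\le(1-1/\gamma_*)^\omega\sum_\gamma|\beta_\gamma|.$$
Hence $\omega\le\gamma_*\ln\sum_\gamma|\beta_\gamma|$, which is exponential.

By the proof of Lemma 3.2, the coefficients of $F$ up to this order solve a nonsingular rational linear system of exponential size. They can be computed and compared in exponential time. ∎

## 7 Application to linear grammars

A context-free grammar is *linear* if its rules have the form $X\to uYv$ or $X\to u$, where $u$ and $v$ are terminal words. Let $\operatorname{mult}_X(w)$ be the number of derivations of $w$ from $X$, assumed finite. Two grammars are *multiplicity equivalent* if their start symbols give each word the same multiplicity. For unambiguous grammars, this is language equivalence.

Decidability for general context-free grammars is a long-standing question [1, 10]. It is known for special classes, such as letter-bounded grammars [1, 19]. Linear grammars that mark the centre of each derivation are two-tape automata, and so are covered by [11]. Theorem 6.1 removes the need for a marker.

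**Corollary 7.1.** *Multiplicity equivalence of linear grammars is decidable. In particular, so is language equivalence of unambiguous linear grammars.*

*Proof.* Compare the multiplicities of the empty word directly. Then remove useless nonterminals and eliminate the rules $X\to Y$ and $X\to\varepsilon$ by substitution, keeping repeated rules. This preserves the multiplicities of nonempty words.

Let the alphabet be $\{0,\dots,q-1\}$, with $q\ge2$. For a letter $a$, put
$$W_a=\frac1{2q}\begin{pmatrix}q&a\\0&1\end{pmatrix},$$
and extend multiplicatively to words. Each $W_a$ has norm less than 1. The lower right entry of $W_w$ determines $|w|$. The upper right entry then determines $\sum_iw_iq^{i-1}$, and hence $w$.

Identify $\mathbb R^3$ with the upper triangular $2\times2$ matrices $Z$, under the Frobenius norm. Let $\theta=1/(m+1)$, where $m$ is the total number of rules in both grammars. Build a chain whose states are the nonterminals and two new states $\top$ and $\bot$.

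- A rule $X\to uYv$ gives a transition $X\to Y$ with probability $\theta^{|uv|}$ and map $Z\mapsto W_uZW_v$.
- A rule $X\to u$ gives a transition $X\to\top$ with probability $\theta^{|u|}$ and map $Z\mapsto W_uZ$.
- The remaining probability at $X$ goes to $\bot$, with map $Z\mapsto Z/2$.
- The states $\top$ and $\bot$ have loops with maps $Z\mapsto(Z+\mathrm{Id})/2$ and $Z\mapsto Z/2$, respectively.

All linear parts are invertible contractions. They preserve the flag $\langle E_{12}\rangle\subset\langle E_{12},E_{11}\rangle$, where the $E_{ij}$ are the matrix units. So the chain is solvable.

Almost every path reaches $\top$ or $\bot$. Paths that reach $\bot$ have value 0. Paths that reach $\top$ correspond to derivations, and a derivation of $w$ has probability $\theta^{|w|}$ and value $W_w$. Thus
$$\mu_X=c_X\delta_0+\sum_{w\ne\varepsilon}\operatorname{mult}_X(w)\,\theta^{|w|}\,\delta_{W_w},$$
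where $c_X$ makes the total mass 1. The points $W_w$ are distinct and nonzero. So two start symbols have the same multiplicities iff they have the same distribution, and Theorem 6.1 applies. ∎

## 8 Conclusion

### 8.1 Concluding remarks

For solvable chains, one can compute how many moments must agree for two distributions to be equal. The argument uses the group generated by the transitions and never examines how their images overlap. This is why it applies to arbitrary algebraic discount factors, and to systems whose attractors cannot be compared algorithmically.

### 8.2 Future work

**Beyond solvable chains.** Section 5 needs invertible discount matrices and a nilpotent normal subgroup with abelian quotient. It does not cover discount matrices that generate a nonabelian free group, as can happen for self-similar measures in $\mathbb R^3$.

**Complexity.** We have no upper bound for $d\ge2$, and hence none for linear grammars. Such a bound would follow from an effective bound on the size of the certificate in Theorem 5.4.
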